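\documentclass[10pt,journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\net}{\mathcal{N}}
\newcommand{\spc}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{On the equivalence of sum-networks and multiple-unicast networks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a sum-network, every terminal demands the sum of all the source messages. Rai and Dey embedded an arbitrary multiple-unicast network in a sum-network. They proved that the two networks are solvably equivalent under both linear and non-linear coding, and that so are their reverse networks. A short, self-contained proof of all four parts of this theorem is given, for the original construction. The decoders of the sum-network are evaluated at inputs where the unwanted messages cancel, and this turns them into decoders for the multiple-unicast network. Linear and non-linear codes are covered by the same argument. A linear reduction in the opposite direction which uses a single bottleneck edge is also given, together with short proofs for the sum-networks with finite and cofinite characteristic sets.
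\end{abstract}

\begin{IEEEkeywords}
Network coding, function computation, sum-network, multiple unicast, solvability.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{C}{oding} at the intermediate nodes of a network can achieve rates which forwarding cannot. Ahlswede et al.~(\cite{ahlswede}) found the capacity of a multicast network under such coding, and Li et al.~(\cite{li}) showed that linear codes attain it. Networks with more general demands behave differently. Dougherty et al.~(\cite{dfz}) constructed a solvable network with no linear solution. Dougherty and Zeger~(\cite{dz}) showed that arbitrary demands for source messages can be reduced to multiple-unicast demands, and that reversing a solvable multiple-unicast network can make it unsolvable.

Ramamoorthy~(\cite{ramamoorthy}) studied networks in which every terminal demands the sum of the source messages, now called {\it sum-networks}. With at most two sources or at most two terminals, such a network is solvable as soon as every source has a path to every terminal. The case of three sources and three terminals was treated by Ramamoorthy and Langberg~(\cite{rl}) and by Shenvi and Dey~(\cite{shenvi}).

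Rai and Dey~(\cite{raidey}) showed that sum-networks in general are as hard as multiple-unicast networks. Their main theorem \cite[Theorem~1]{raidey} concerns an explicit sum-network built around a given multiple-unicast network. It says that the construction preserves vector linear solvability over each field and solvability over each abelian group, and that both statements remain true after the two networks are reversed. The proof in \cite{raidey} has four separate converse arguments. The two linear ones solve systems of matrix equations. The two non-linear ones each pass through five claims on the bijectivity and symmetry of the coding functions. Later papers, for example \cite{rl,tr15,tr16}, quote the theorem, and we know of no other proof of it.

In this paper, we derive the theorem from one counting lemma and two substitutions, one for the network and one for its reverse. Both ingredients have precedents. The counting step, that a bottleneck edge which determines a partial sum can carry nothing else, was used by Ramamoorthy and Langberg \cite[Section~V]{rl} to show that a particular network with three sources is unsolvable. Tripathy and Ramamoorthy \cite[Lemma~1]{tr15} also recover partial sums from bottleneck edges, in order to bound capacities. The idea of obtaining a code for one problem by fixing an input of the decoders of another was used by Effros et al.~(\cite{effros}) to relate index coding to network coding. Our contribution is to show that these two ideas, with the substitutions (\ref{eq:sub1}) and (\ref{eq:sub2}) below, give the whole theorem. No result from these papers is assumed.

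\subsection{Contributions and organization of the paper}

Section~\ref{sec:model} fixes the model and the notation.
\begin{itemize}
\item In Section~\ref{sec:equiv}, we prove the counting lemma (Lemma~\ref{lem:idle}) and then the theorem of Rai and Dey for their own construction (Theorem~\ref{thm:main}). This proof is the purpose of the paper. We also give a simpler construction for their linear reduction from sum-networks to multiple-unicast networks (Theorem~\ref{thm:back}).
\item In Section~\ref{sec:char}, the same lemma yields their results on finite and cofinite characteristic sets, for non-linear as well as linear codes (Theorem~\ref{thm:char}).
\end{itemize}
Section~\ref{sec:disc} contains some closing comments.

\section{System model}
\label{sec:model}

A network is a finite directed acyclic graph in which some nodes are sources and some are terminals. The sources generate messages from an alphabet $\cA$, and each edge carries one element of $\cA$. The symbols {\it available} at a node are those on its incoming edges and the messages it generates, if any. A {\it code} assigns to each edge a function of the symbols available at its tail, and to each terminal a decoding function of the symbols available there. A choice of values for all the messages is an {\it input}. A code is a {\it solution} if, at every input, every terminal outputs what it demands.

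In a {\it multiple-unicast network}, the sources and terminals come in pairs, and each terminal demands the message of its own source. In a {\it sum-network}, each source generates one message and each terminal demands the sum of all the messages. The {\it reverse} $\net'$ of a network $\net$ of either type is the network of the same type obtained by reversing every edge and exchanging sources with terminals.

Fix a block length $k\geq 1$. We treat two classes of codes together.
\begin{itemize}
\item {\it Linear codes over a field $F$.} Here $\cA=F^k$, and the {\it admissible} functions are the $F$-linear ones. A network with such a solution is {\it $k$-length vector linear solvable over $F$}.
\item {\it Arbitrary codes over an abelian group $G$.} Here $\cA=G^k$, and every function is admissible. A network with such a solution is {\it solvable over $G$}.
\end{itemize}
All our reductions preserve $k$, so it makes no difference whether solvability over $G$ refers to $k=1$ or to some $k$. As usual, $G$ is taken to be finite; the degenerate case of infinite $G$ is settled in Remark~\ref{rem:alph}. In both classes, by counting elements or dimensions,
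\begin{equation}
\text{an admissible map from $\cA$ onto $\cA$ is one-to-one.}
\label{eq:count}
\end{equation}

For a given code, let $Y_e(X)$ be the symbol on the edge $e$ at the input $X$. We call $Y_e(0)$ the {\it idle value} of $e$, and we say that $e$ is {\it idle} at $X$ if $Y_e(X)=Y_e(0)$. In a linear code all idle values are zero. So, in both classes, a decoding function stays admissible when some of its arguments are fixed at their idle values.

\section{Solvably equivalent networks}
\label{sec:equiv}

For an edge $e$ of a sum-network, let $S_e$ be the set of sources from which the tail of $e$ can be reached. We say that a terminal $t$ {\it guards} $e$ if $S_e$ is nonempty and every path from $S_e$ to $t$ contains $e$.

\begin{lemma}
\label{lem:idle}
In any solution of a sum-network, a guarded edge $e$ is idle at every input $X$ with $\sum_{s\in S_e}X_s=0$.
\end{lemma}

\begin{IEEEproof}
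The messages of the sources outside $S_e$ do not affect $Y_e$, so set them to zero. Everything that the guarding terminal receives is then an admissible function of $Y_e$, and so is its output. Thus there is an admissible map $d\colon\cA\to\cA$ with
\[
d(Y_e(X))=\sum_{s\in S_e}X_s \quad\text{for all } X.
\]
The right hand side takes every value in $\cA$, so $d$ is one-to-one by (\ref{eq:count}). If the right hand side is zero, then $d(Y_e(X))=d(Y_e(0))$, and hence $Y_e(X)=Y_e(0)$.
\end{IEEEproof}

\vspace*{2mm}
\noindent
\textbf{Construction $\mathbf{C}_1$} (\cite{raidey}): {\it From multiple unicast to a sum.}
Let $\net_1$ be a multiple-unicast network with source-terminal pairs $(w_i,z_i)$, $1\leq i\leq m$. The sum-network $\net_2=C_1(\net_1)$ consists of the graph of $\net_1$, new sources $s_1,\ldots,s_{m+1}$, and, for $1\leq i\leq m$, new intermediate nodes $u_i,v_i$ and new terminals $t_{L_i},t_{R_i}$. The table on the left lists all the new edges, with $1\leq i\leq m$. The table on the right lists the same edges as they appear in the reverse network $\net_2'$.
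\[
\begin{array}{c|l}
\text{node of }\net_2 & \text{has new edges from}\\ \hline
w_i & s_i\\
u_i & s_j\ \ (1\leq j\leq m+1,\ j\neq i)\\
v_i & u_i\\
t_{L_i} & v_i,\ z_i\\
t_{R_i} & v_i,\ s_i
\end{array}
\qquad\quad
\begin{array}{c|l}
\text{node of }\net_2' & \text{has new edges from}\\ \hline
z_i & t_{L_i}\\
v_i & t_{L_i},\ t_{R_i}\\
u_i & v_i\\
s_i & w_i,\ t_{R_i},\ u_j\ \ (1\leq j\leq m,\ j\neq i)\\
s_{m+1} & u_1,\ldots,u_m
\end{array}
\]
We write $X_j$ for the message of $s_j$ in $\net_2$, and $L_j,R_j$ for the messages of $t_{L_j},t_{R_j}$ in $\net_2'$. The messages of $\net_1$ or $\net_1'$ are written $x_1,\ldots,x_m$.

\begin{theorem}[Rai and Dey]
\label{thm:main}
Let $F$ be a field, $G$ an abelian group, and $k\geq 1$.\\
(i) For $\net_1$ and $\net_2$, $k$-length vector linear solvability over $F$ holds for both or for neither.\\
(ii) For $\net_1$ and $\net_2$, solvability over $G$ holds for both or for neither.\\
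(iii) For $\net_1'$ and $\net_2'$, $k$-length vector linear solvability over $F$ holds for both or for neither.\\
(iv) For $\net_1'$ and $\net_2'$, solvability over $G$ holds for both or for neither.
\end{theorem}

\begin{IEEEproof}
Fix either class of codes. All the functions defined below are admissible.

\textbf{From $\net_1$ to $\net_2$, and from $\net_1'$ to $\net_2'$:}
Run a solution of the multiple-unicast network on the symbols which enter it, and send each decoded message along the new edge out of its terminal. Let every new node send, or output, the sum of its available symbols. In $\net_2$, each of $t_{L_i}$ and $t_{R_i}$ receives $X_i$ and $\sum_{j\neq i}X_j$. In $\net_2'$, the terminal $s_{m+1}$ receives $L_j+R_j$ for every $j$. For $i\leq m$, the terminal $s_i$ receives $L_i$, $R_i$, and $L_j+R_j$ for every $j\neq i$. So every terminal outputs the sum of all the messages.

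\textbf{From $\net_2$ to $\net_1$:}
Take a solution of $\net_2$ and use its edge functions in $\net_1$, with each $w_j$ first applying the function of the edge $(s_j,w_j)$ to $x_j$. No other edges enter $\net_1$. So $z_i$ can compute the symbol that $(z_i,t_{L_i})$ carries when $X_j=x_j$ for all $j\leq m$, and this symbol does not depend on $X_{m+1}$. Let $z_i$ apply the decoder of $t_{L_i}$ to this symbol and the idle value of $(v_i,t_{L_i})$.

To see that the result is $x_i$, take
\begin{equation}
X_{m+1}=-\sum_{j\leq m,\ j\neq i}x_j .
\label{eq:sub1}
\end{equation}
The edge $e=(u_i,v_i)$ has $S_e=\{s_j : j\neq i\}$ and is guarded by $t_{R_i}$. By Lemma~\ref{lem:idle} it is idle, and hence so is $(v_i,t_{L_i})$. Thus $z_i$ outputs what $t_{L_i}$ outputs at this input. That is the sum of all the messages, which is $x_i$.

\textbf{From $\net_2'$ to $\net_1'$:}
Take a solution of $\net_2'$ and use its edge functions in $\net_1'$, with each $z_j$ first applying the function of $(t_{L_j},z_j)$ to $x_j$. Then $w_i$ can compute the symbol that $(w_i,s_i)$ carries when $L_j=x_j$ for all $j$, and this symbol does not depend on $R_1,\ldots,R_m$. Let $w_i$ apply the decoder of $s_i$ to this symbol and the idle values of the other edges into $s_i$.

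To see that the result is $x_i$, take
\begin{equation}
R_i=0,\qquad R_j=-x_j\quad\text{for } j\neq i .
\label{eq:sub2}
\end{equation}
The edge $e=(v_j,u_j)$ has $S_e=\{t_{L_j},t_{R_j}\}$ and is guarded by $s_{m+1}$. For $j\neq i$ it is idle by Lemma~\ref{lem:idle}, and hence so is $(u_j,s_i)$. The edge $(t_{R_i},s_i)$ is idle because $R_i=0$. Thus $w_i$ outputs what $s_i$ outputs at this input. That is the sum of all the messages, which is again $x_i$.
\end{IEEEproof}

\begin{remark}
\label{rem:alph}
A. No node has to compute (\ref{eq:sub1}) or (\ref{eq:sub2}). These values only serve to verify a code which has already been defined, and so they may depend on $i$.

B. For an infinite group $G$, parts (ii) and (iv) are statements about connectivity. Every $\cA^r$ then injects into $\cA$, so an edge can carry everything available at its tail. Hence a network is solvable exactly when each terminal can be reached from every source occurring in its demand. In $\net_2$, the new edges alone connect all source-terminal pairs except the pairs $(s_i,t_{L_i})$, and $s_i$ reaches $t_{L_i}$ exactly when $w_i$ reaches $z_i$ in $\net_1$. This gives (ii), and reversing the paths gives (iv).

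C. The proof also gives the extension to modules which is mentioned in \cite[Remark~1]{raidey}. Let $\cA=M^k$, where $M$ is a module with annihilator $\{0\}$ over a commutative ring with identity, and let the admissible functions be given by matrices over the ring. Only the use of (\ref{eq:count}) in Lemma~\ref{lem:idle} needs to be replaced. Varying a single message in $S_e$ shows that the matrix of $d$ has a right inverse. Its determinant is therefore a unit, and $d$ is one-to-one.
\end{remark}

Rai and Dey also showed that every sum-network has a linear solvably equivalent multiple-unicast network \cite[Theorem~5]{raidey}. For $m$ sources and $n$ terminals, their Construction $C_2$ has $mn$ source-terminal pairs, and its analysis draws on \cite{dz} and \cite{ramamoorthy}. The different construction below has $m+n$ pairs and can be verified directly. The use of auxiliary messages to test what a node knows follows \cite{dz} and the index coding reduction of El Rouayheb et al.~(\cite{elrouayheb}).

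\vspace*{2mm}
\noindent
\textbf{Construction $\mathbf{C}_3$}: {\it From a sum to multiple unicast.}
Let $\net$ be a sum-network with sources $w_1,\ldots,w_m$ and terminals $z_1,\ldots,z_n$. The multiple-unicast network $C_3(\net)$ consists of the graph of $\net$, two new nodes $u,v$, and new source-terminal pairs $(s_l,t_l)$, $1\leq l\leq m+n$, with messages $X_l$. Its edge set is
\begin{align*}
E(C_3(\net))=E(\net)&\cup\{(u,v)\}\cup\{(s_l,u),(v,t_l) : 1\leq l\leq m+n\}\\
&\cup\{(s_i,w_i) : 1\leq i\leq m\}\cup\{(z_j,t_{m+j}) : 1\leq j\leq n\}\\
&\cup\{(s_l,t_i) : 1\leq i\leq m,\ 1\leq l\leq m+n,\ l\neq i\}\\
&\cup\{(s_{m+h},t_{m+j}) : 1\leq h,j\leq n,\ h\neq j\}.
\end{align*}

\begin{theorem}
\label{thm:back}
For $\net$ and $C_3(\net)$, $k$-length vector linear solvability over a field $F$ holds for both or for neither.
\end{theorem}

\begin{IEEEproof}
Given a linear solution of $\net$, let each $s_l$ send $X_l$ on its outgoing edges, and use the solution to put $X_1+\cdots+X_m$ on each edge $(z_j,t_{m+j})$. Send the sum of all $m+n$ messages through $(u,v)$ to every terminal. Each $t_l$ finds $X_l$ by subtracting its other incoming symbols from this sum.

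Conversely, take a linear solution of $C_3(\net)$ and write $Y_{(u,v)}=\sum_l A_lX_l$ with $k\times k$ matrices $A_l$. The output of $t_l$ is $B_lY_{(u,v)}$, for some matrix $B_l$, plus a linear function of its other incoming symbols. None of those symbols depends on $X_l$. So $B_lA_l=I$, and all the $A_l$ and $B_l$ are invertible. Now set $X_{m+1}=\cdots=X_{m+n}=0$. The output of $t_{m+j}$ is then
\[
B_{m+j}\sum_{i=1}^m A_iX_i+D_jY_{(z_j,t_{m+j})}=0
\]
for some matrix $D_j$. Hence every $z_j$ can linearly compute $\sum_{i=1}^m A_iX_i$. To solve $\net$, let each $w_i$, holding the message $x_i$, act as though $s_i$ had generated $X_i=A_i^{-1}x_i$.
\end{IEEEproof}

\section{Finite and cofinite characteristic sets}
\label{sec:char}

Lemma~\ref{lem:idle} also applies to the sum-networks $\spc_m$ and $\spc_m^*$ of \cite{raidey}, where $m\geq 3$. Let $i,j$ range over $1,\ldots,m-1$ with $j\neq i$. Both networks have terminals $t_1,\ldots,t_m$ and edges $(u_i,v_i)$, $(v_i,t_i)$, $(v_i,t_m)$. In addition,
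\begin{itemize}
\item $\spc_m$ has sources $s_1,\ldots,s_m$ and edges $(s_i,u_i)$, $(s_m,u_i)$, $(s_j,t_i)$;
\item $\spc_m^*$ has sources $s_1,\ldots,s_{m-1}$ and edges $(s_j,u_i)$, $(s_i,t_i)$.
\end{itemize}

\begin{theorem}
\label{thm:char}
Consider linear codes over a field, or arbitrary codes over a finite abelian group.\\
(i) $\spc_m$ has a solution if and only if $(m-2)a=0$ for every $a\in\cA$.\\
(ii) $\spc_m^*$ has a solution if and only if $(m-2)a\neq 0$ for every nonzero $a\in\cA$.
\end{theorem}

The Appendix contains the proof. For primes $p_1,\ldots,p_l$, take $m=p_1\cdots p_l+2$ and $\cA=F^k$. Then, whatever $k$ is, $\spc_m$ has a linear solution exactly when the characteristic of $F$ is one of these primes, and $\spc_m^*$ has one exactly when it is not. These are Theorems~10 and~11 of \cite{raidey}.

\section{Discussion}
\label{sec:disc}

In $C_1(\net_1)$ and in its reverse, the terminals which are not attached to the multiple-unicast network force the bottleneck edges to carry partial sums. The sources which are not attached to it can cancel those sums without changing any symbol inside it. An attached terminal is then left with one incoming symbol that varies, and it must recover a unicast message from that symbol alone.

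The counting step (\ref{eq:count}) needs a message and an edge symbol to have the same size. The argument therefore does not extend to fractional codes of rate less than one, for which the equivalence is in fact false, as an example in \cite[Section~III]{raidey} shows.

\begin{thebibliography}{99}

\bibitem{ahlswede}
R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung, ``Network information flow,'' {\em IEEE Trans. Inf. Theory}, vol.~46, no.~4, pp.~1204--1216, 2000.

\bibitem{li}
S.-Y.~R. Li, R.~W. Yeung, and N.~Cai, ``Linear network coding,'' {\em IEEE Trans. Inf. Theory}, vol.~49, no.~2, pp.~371--381, 2003.

\bibitem{dfz}
R.~Dougherty, C.~Freiling, and K.~Zeger, ``Insufficiency of linear coding in network information flow,'' {\em IEEE Trans. Inf. Theory}, vol.~51, no.~8, pp.~2745--2759, 2005.

\bibitem{dz}
R.~Dougherty and K.~Zeger, ``Nonreversibility and equivalent constructions of multiple-unicast networks,'' {\em IEEE Trans. Inf. Theory}, vol.~52, no.~11, pp.~5067--5077, 2006.

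\bibitem{ramamoorthy}
A.~Ramamoorthy, ``Communicating the sum of sources over a network,'' in {\em Proc. IEEE Int. Symp. Inf. Theory}, Toronto, Canada, 2008.

\bibitem{rl}
A.~Ramamoorthy and M.~Langberg, ``Communicating the sum of sources over a network,'' {\em IEEE J. Sel. Areas Commun.}, vol.~31, no.~4, pp.~655--665, 2013. arXiv:1001.5319.

\bibitem{shenvi}
S.~Shenvi and B.~K. Dey, ``On the solvability of 3-source 3-terminal sum-networks,'' arXiv:1001.4137, 2010.

\bibitem{raidey}
B.~K. Rai and B.~K. Dey, ``On network coding for sum-networks,'' {\em IEEE Trans. Inf. Theory}, vol.~58, no.~1, pp.~50--63, 2012. arXiv:0906.0695.

\bibitem{tr15}
A.~Tripathy and A.~Ramamoorthy, ``Capacity of sum-networks for different message alphabets,'' in {\em Proc. IEEE Int. Symp. Inf. Theory}, 2015. arXiv:1504.05618.

\bibitem{tr16}
A.~Tripathy and A.~Ramamoorthy, ``Sum-networks from incidence structures: construction and capacity analysis,'' arXiv:1611.01887, 2016.

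\bibitem{effros}
M.~Effros, S.~El~Rouayheb, and M.~Langberg, ``An equivalence between network coding and index coding,'' {\em IEEE Trans. Inf. Theory}, vol.~61, no.~5, pp.~2478--2487, 2015. arXiv:1211.6660.

\bibitem{elrouayheb}
S.~El~Rouayheb, A.~Sprintson, and C.~Georghiades, ``On the index coding problem and its relation to network coding and matroid theory,'' {\em IEEE Trans. Inf. Theory}, vol.~56, no.~7, pp.~3187--3195, 2010. arXiv:0810.0068.

\end{thebibliography}

\appendices
\section{Proof of Theorem~\ref{thm:char}}

Let $X_i$ be the message of $s_i$. In both networks, $t_i$ guards $(u_i,v_i)$ for $1\leq i\leq m-1$. If all these edges are idle under a solution, then $t_m$ receives what it receives at the zero input, and so the sum of all the messages must be zero.

\textbf{Proof of part (i):}
Given a solution and $a\in\cA$, take $X_1=\cdots=X_{m-1}=a$ and $X_m=-a$. Every $(u_i,v_i)$ is idle by Lemma~\ref{lem:idle}, so the total $(m-2)a$ is zero.

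Conversely, suppose $(m-2)a=0$ for all $a$, and let every node add its available symbols. Then $t_1,\ldots,t_{m-1}$ obtain the required sum, and $t_m$ obtains that sum plus $(m-2)X_m=0$.

\textbf{Proof of part (ii):}
Given a solution and $a\in\cA$ with $(m-2)a=0$, take $X_1=\cdots=X_{m-1}=a$. Each $(u_i,v_i)$ is reached by exactly $m-2$ sources, so it is idle by Lemma~\ref{lem:idle}. Hence the total $(m-1)a=a$ is zero.

Conversely, suppose multiplication by $m-2$ is one-to-one on $\cA$. By counting elements or dimensions, it has an admissible inverse. Let every node add its available symbols. Then $t_1,\ldots,t_{m-1}$ obtain the required sum, and $t_m$ obtains $m-2$ times that sum, to which it applies the inverse.

\end{document}
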